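# The principal spectrum of a Frobenius maximal parabolic is log-concave

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the log-concavity conjecture for the spectra of Frobenius maximal parabolic subalgebras of $\mathfrak{sl}_N$. The eigenvalue multiplicities of a principal element are strictly log-concave, both on the parabolic and on $\mathfrak{gl}_N$. We also determine exactly when these spectra are asymptotically normal.

## 1. Introduction

A complex Lie algebra $\mathfrak g$ is *Frobenius* if $F([x,y])$ is a nondegenerate form for some $F\in\mathfrak g^*$. The *principal element* $\hat F$ is then defined by $F\circ\operatorname{ad}\hat F=F$. The spectrum of $\operatorname{ad}\hat F$ does not depend on $F$ [O, GG].

Coll, Hyatt and Magnant [CHM] proved that the spectrum of a Frobenius seaweed subalgebra of $\mathfrak{sl}_N$ is an unbroken string of integers, with multiplicities symmetric about $\frac12$. They conjectured that the multiplicities are unimodal and asymptotically normal. The unimodality question goes back to Duflo (see [GILM]) and to [CMW].

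Let $\mathfrak p(m,n)\subset\mathfrak{sl}_{m+n}$ be the block upper triangular maximal parabolic with block sizes $m,n$. It is Frobenius exactly when $\gcd(m,n)=1$ [DK]. The best previous results are as follows.

* Mayers and Russoniello [MR] proved log-concavity for several explicit families of maximal parabolics.
* Giaquinto, Irving, Lauve and Mastnak [GILM] proved unimodality for every Frobenius $\mathfrak p(m,n)$, and also for the action of $\hat F$ on $\mathfrak{gl}_{m+n}$.
* Coll [C1] proved strict unimodality for every Frobenius $\mathfrak p(m,n)$. For $m\ge n$, he proved log-concavity when $m\equiv\pm1,\pm2,\pm3 \pmod n$ and, with computer assistance, when $n\le128$. He records the log-concavity conjecture for general $(m,n)$ as open.
* Coll [C2] showed that even unimodality fails for some non-maximal Frobenius parabolics.

We prove the log-concavity conjecture in strict form, together with its analogue for $\mathfrak{gl}_{m+n}$. Let $r_1,\dots,r_\nu$ be the partial quotients of the continued fraction of $\max(m,n)/\min(m,n)$, and put $\ell=\sum r_j$.

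**Theorem A.** *Let $\gcd(m,n)=1$. Let $h_i$ and $g_i$ be the multiplicities of the eigenvalue $i$ of $\operatorname{ad}\hat F$ on $\mathfrak p(m,n)$ and on $\mathfrak{gl}_{m+n}$, respectively. Then*
$$h_i^2>h_{i-1}h_{i+1}\quad(1-\ell\le i\le \ell),\qquad g_i^2>g_{i-1}g_{i+1}\quad(|i|\le\ell),$$
*and the multiplicities vanish outside these ranges.*

This implies all the results on maximal parabolics listed above, and its proof uses none of them. By [C2], maximality cannot be dropped. The statement about $g_i$ has the following combinatorial form.

**Corollary.** *If $P(q)$ counts the order ideals of a fence poset by size, then $P(q)P(q^{-1})$ has strictly log-concave coefficients.*

The polynomial $P$ itself need not be log-concave: $1+q+2q^2+q^3$ is an example. This is the main difficulty, since the usual closure properties of log-concave sequences do not apply.

The normal limit conjecture of [CHM] cannot hold as stated, because $\mathfrak p(m,1)$ has multiplicities $1,2,\dots,m,m,\dots,2,1$. Our second theorem gives its exact range of validity for maximal parabolics.

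**Theorem B.** *Consider a sequence of coprime pairs with $m+n\to\infty$. Let $Z$ be the random variable with $\Pr(Z=i)=h_i/\dim\mathfrak p(m,n)$, and let $\sigma^2$ be its variance. Then $(Z-\frac12)/\sigma$ converges in law to the standard normal distribution if and only if*
$$\frac{\max_j r_j^2}{\sum_j r_j^2}\longrightarrow0 .$$
*In that case $\sup_i\big|\sigma\Pr(Z=i)-(2\pi)^{-1/2}e^{-(i-1/2)^2/2\sigma^2}\big|\to0$.*

The criterion is the same for both continued fraction expansions of a rational number.

Theorem A is proved by induction along the Euclidean algorithm. We find a system of quadratic inequalities that implies log-concavity and is preserved by both Euclidean moves. One case of the induction also needs a *reverse* inequality, valid for the order ideals of any finite poset (Lemma 3).

## 2. The Euclidean recursion

For a Laurent polynomial $f(q)$, write $f_i$ for its coefficients and $\bar f(q)=f(q^{-1})$.

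By [DK, GG] (see [CHM, §5]), a principal element of $\mathfrak p(m,n)$ is, up to a scalar matrix, $\operatorname{diag}(\psi_1,\dots,\psi_{m+n})$. The integers $\psi_x$ are determined up to a common constant by two rules:

* $\psi_y=\psi_x+1$ if $x<y$ are mirror images within one of the two blocks;
* $\psi_x=\psi_y+1$ if $x<y$ and $x+y=m+n+1$.

Let $A$ and $B$ be the sums of $q^{\psi_x}$ over the first and second block. The matrix unit $e_{xy}$ has eigenvalue $\psi_x-\psi_y$, so
$$\sum h_iq^i=A\bar A+B\bar B+A\bar B-1,\qquad \sum g_iq^i=(A+B)(\bar A+\bar B).$$

The next lemma appears in [GILM] and [C1]. It is also the recursion for the $q$-rationals of [MO].

**Lemma 1.** *For $(m,n)=(1,1)$ we may take $(A,B)=(q,1)$. The moves $\mathsf L:(m,n)\mapsto(m+n,n)$ and $\mathsf R:(m,n)\mapsto(m,m+n)$ act by*
$$\mathsf L(A,B)=(q(A+B),\,B),\qquad \mathsf R(A,B)=(A,\,q^{-1}(A+B)).$$

*Proof.* If $\psi$ obeys the two rules for $(m,n)$, then
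$$(\psi_{m+n}+1,\dots,\psi_1+1,\ \psi_{m+1},\dots,\psi_{m+n})\quad\text{and}\quad(\psi_1,\dots,\psi_m,\ \psi_{m+n}-1,\dots,\psi_1-1)$$
obey them for $(m+n,n)$ and $(m,m+n)$, respectively. ∎

Each coprime pair is reached from $(1,1)$ by a unique sequence of $\ell-1$ moves. As in [GILM], attach to it a fence poset $\mathcal F$ on elements $e_1,\dots,e_\ell$: put $e_{j+1}<e_j$ if the $j$th move is $\mathsf L$, and $e_{j+1}>e_j$ if it is $\mathsf R$. By induction, up to a common power of $q$, $A$ counts the order ideals containing $e_\ell$ and $B$ counts the others. Every fence arises in this way, so the Corollary follows from Theorem A.

### States

The *state* of $(m,n)$ is the triple $(a,b,X)$, where $X=A\bar B$ and $\{a,b\}=\{A\bar A,B\bar B\}$, with $a$ belonging to the larger block. Put
$$Y=\bar X,\qquad S=a+b-1,\qquad H=S+X,\qquad c=a+b+X+Y.$$
Thus $H_i=h_i$ and $c_i=g_i$. The *root* state is $(1,1,q)$.

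By Lemma 1, a *child* of a state is formed by keeping one of $a,b$ and dropping the other. Call the kept polynomial $k$ and the dropped one $d$, and put $K=X+k$, so that $\bar K=Y+k$. The child is
$$(a',b',X')=(c,\ k,\ qK),\qquad\text{so}\qquad X'_{i+1}=K_i,\quad Y'_i=\bar K_{i+1}. \tag{1}$$
Primes always refer to the child. At the root $a=b$, and we regard both moves as keeping $b$.

We have $H=q(S+Y)$. This holds at the root. If it holds for a state, then $S'=H+\bar K=q^{-1}H+K$, so both $H'$ and $q(S'+Y')$ equal
$$H+\bar K+qK. \tag{2}$$
Writing $\hat X=X+1$, we obtain identities that will be used throughout:
$$H_{i+1}=S_i+Y_i,\qquad c_i=H_{i+1}+\hat X_i\quad(i\in\mathbb Z),\qquad c_i=H_i+Y_i\quad(i\ne0). \tag{3}$$
The constants in $S$ and $\hat X$ affect only the index $0$.

## 3. Two preliminary lemmas

Let $\mathcal U$ be the set of Laurent polynomials $f=\bar f$ with $f_0\ge f_1\ge f_2\ge\cdots\ge0$. It is closed under sums and products [S, Proposition 1]. Define
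$$t_i=Y_{i+1}+b_{i+1}-Y_i .$$

**Lemma 2.** *Every state has the following properties, where $i\ge0$.*

* **(L1)** *The polynomials $a-1$, $b-1$, $a-b$ and $c-a$ lie in $\mathcal U$.*
* **(L2)** *$X$ has degree $\ell$, the coefficients $X_1,\dots,X_\ell$ are positive, and $X_1\ge X_0+1$. Also $Y_i\ge Y_{i+1}$ and $Y_i\ge b_{i+1}$, and $Y_i=0$ if $b_{i+1}=0$.*
* **(L3)** *$X_{i+1}\le X_i+b_i$ and $t_i\ge t_{i+1}\ge0$.*
* **(L4)** *$X_{i+1}\le a_i$. If $i\ge1$, then $b_i\le a_{i+1}$.*

*Proof.* By (1), $X=\sum_{j=1}^\ell q^j\beta_j$ with $\beta_1=b$. Here the list $(\beta_j)$ is $(1)$ at the root, and a child has the list $(k,\beta_1,\dots,\beta_\ell)$. Put $\beta_{\ell+1}=0$, $\gamma_j=\beta_j-\beta_{j+1}$ and $\chi_j=q^{-j}+\dots+q^j$.

Since $(1-q^{-1})H=X-Y$, we get $H=\sum_j(q^{1-j}+\dots+q^j)\beta_j$. Hence $c=1+\sum_j\chi_j\beta_j$. Applied to the parent, this gives $a=1+\sum_j\chi_j\beta_{j+1}$, which also holds at the root. Therefore
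$$c-a=\sum_j\chi_j\gamma_j .$$
Suppose that $a-b$ and all $\gamma_j$ lie in $\mathcal U$, as they do at the root. Then $c-a\in\mathcal U$, so $\gamma_1'=k-b$ and $a'-b'=(c-a)+(a-k)$ lie in $\mathcal U$. By induction the supposition always holds. In particular all $\beta_j$ lie in $\mathcal U$, so $a-1\in\mathcal U$. Since $b$ is either $1$ or the polynomial $a$ of an ancestor, (L1) follows.

For (L2), use $X=\sum_j q^j\beta_j$ and $Y_i=\sum_j(\beta_j)_{i+j}$, together with $\beta_j-1\in\mathcal U$ and $b-\beta_j\in\mathcal U$ for $j\le\ell$. In particular $X_1-X_0\ge b_0-b_1\ge1$. The statements $\deg X=\deg c=\ell$ and $\deg a=\ell-1$ follow by induction from (1).

For (L3), note that $q(X+b)-X=\sum_jq^{j+1}\gamma_j$. This has nonnegative coefficients, and its coefficient at $-i$ is $t_i=\sum_j(\gamma_j)_{i+j+1}$.

Finally, (L4) holds at the root. For a child, $X'_{i+1}=K_i\le c_i$, and for $i\ge1$ we have $c_{i+1}\ge H_{i+1}\ge S_i\ge k_i$. ∎

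**Lemma 3.** *Let $w_j$ be the number of order ideals of size $j$ in a finite poset. If $w_{j+1}>0$, then*
$$w_j^2\le w_{j+1}(w_j+2w_{j-1}).$$

*Proof.* For an ideal $I$ of size $j$, let $u=u(I)\ge1$ be the number of elements that can be added to it, and $v=v(I)$ the number that can be removed. Adding an element increases $v$ by at most one, and removing an element increases $u$ by at most one. Counting covering pairs of ideals therefore gives
$$w_{j+1}\ge\sum_I\frac{u}{v+1},\qquad w_j+2w_{j-1}\ge\sum_I\Big(1+\frac{2v}{u+1}\Big).$$
For each $I$, the product of the two summands is at least $1$, because
$$u(u+1+2v)-(u+1)(v+1)=(u-1)(u+1+v)\ge0 .$$
Now apply the Cauchy–Schwarz inequality. ∎

The polynomial $q^\ell c$ counts the ideals of $\mathcal F\sqcup\mathcal F^{\rm op}$. Each of $a,b$ is either $1$ or the polynomial $c$ of an ancestor. Hence $a$ and $b$ have leading coefficient $1$, and
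$$a_i^2\le a_{i+1}(a_i+2a_{i-1})\qquad\text{whenever }a_{i+1}>0. \tag{4}$$

## 4. Proof of Theorem A

Write
$$[f,g]_i=f_ig_{i+1}-f_{i+1}g_i,\qquad s_i(f)=f_{i+1}/f_i\in[0,\infty].$$
For nonnegative sequences, $[f,g]_i\ge0$ means that $s_i(f)\le s_i(g)$, or that one of the pairs $(f_i,f_{i+1})$, $(g_i,g_{i+1})$ is zero. This is the usual likelihood-ratio order. It is transitive whenever the middle pair is nonzero.

Define
$$\Delta_i=a_ib_i-X_iY_i,\qquad Q_i=[S,X]_i-\Delta_i .$$
By (3), $S_{i+1}=S_i+Y_i-X_{i+1}$. Substituting this gives
$$Q_i=H_iX_{i+1}-S_iX_i-a_ib_i. \tag{5}$$

**Proposition 4.** *Every state satisfies the following.*

* **(I1)** *$a$ and $b$ are log-concave.*
* **(I2)** *$[Y,a]_i$, $[Y,b]_i$, $[a,X]_i$ and $[b,X]_i$ are nonnegative for $i\ge0$.*
* **(I3)** *$\Delta_i\ge0$ for $i\ge0$.*
* **(I4)** *$Q_i\ge0$ for $i\ge0$, and $Q_i\ge1$ for $1\le i<\ell$.*
* **(I5)** *$t_iH_i\le X_iY_i+(Y_i+b_i)^2$ for $i\ge1$.*

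At the root, $Y_i=t_i=Q_i=0$ for $i\ge0$, and all five statements are clear. Assume that they hold for a state and all its ancestors. We prove them for a child in six steps. Step 1 also shows that Proposition 4 implies Theorem A.

First note that
$$[Y,X]_i\ge0\quad(i\ge0),\qquad [c,H]_i=[Y,H]_i\ge0\quad(i\ge1). \tag{6}$$
If $b_i>0$, the first inequality follows from (I2) by transitivity through $b$. If $b_i=0$, then $Y_i=Y_{i+1}=0$. The second follows because $H=a+b+X$ at positive indices.

### Step 1. $H$ and $c$ are strictly log-concave

For $2\le i\le\ell$, (3) gives
$$H_i^2-H_{i-1}H_{i+1}=[S+Y,H]_{i-1}=[S,X]_{i-1}+[Y,H]_{i-1}\ge Q_{i-1}\ge1 .$$
For $i=1$ we have $H_0=H_1$, and $H_1-H_2=X_1-Y_1>0$ because $X_1>X_0=Y_0\ge Y_1$. The symmetry $H_i=H_{1-i}$ gives the remaining indices.

For $1\le i\le\ell$, (3) also gives
$$c_i^2-c_{i-1}c_{i+1}=[c,H]_i+\big(c_iX_i-c_{i+1}\hat X_{i-1}\big).$$
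The first term is nonnegative by (6). If $i\ge2$, the second is positive because
$$s_i(c)\le s_i(H)=s_{i-1}(S+Y)<s_{i-1}(X),$$
where the last inequality uses $[S+Y,X]_{i-1}\ge Q_{i-1}\ge1$. If $i=1$, the second term is positive because $\hat X_0\le X_1$ and $c_1-c_2=X_1-Y_2>0$. Finally, $c_0>c_1=c_{-1}$ by (L1).

This proves Theorem A for the given state, and (I1) for the child.

### Step 2. The inequalities for $k$, and (I3)

Expanding gives $c_ik_i-K_i\bar K_i=\Delta_i$. Hence
$$\Delta'_i=\Delta_i+K_i\bar K_i-K_{i-1}\bar K_{i+1}. \tag{7}$$
Let $i\ge1$. If $k_i>0$, then (I1) and (I2) give
$$s_i(\bar K)\le s_i(k)\le s_{i-1}(k)\le s_{i-1}(K).$$
By (1) and (7), it follows that
$$[Y',k]_{i-1}\ge0,\qquad [k,X']_i\ge0,\qquad \Delta'_i\ge\Delta_i .$$
If $k_i=0$, these three statements are trivial, since $k_{i+1}=\bar K_i=\bar K_{i+1}=0$.

At the index $0$ we have $X'_1\ge X'_0$, $k_1\le k_0$ and $c_1\le c_0$. So $[k,X']_0\ge0$ and $[c,X']_0\ge0$. Also $\Delta_0'-\Delta_0=(X_1')^2-(X_0')^2\ge0$.

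### Step 3. (I4), and $[c,X']_i\ge0$

For $j\ge1$, apply (5) to the child and then use (3):
$$Q'_j=c_jX_j+k_jK_j-(c_j-X_j)K_{j-1}=H_jK_j-H_{j+1}K_{j-1}-\Delta_j .$$
That is,
$$Q'_j+\Delta_j=[H,X']_j=[S+Y,K]_{j-1}\qquad(j\ge1). \tag{8}$$
Expand $[S+Y,K]=[S,X]+[Y,X]+[d,k]+[Y,k]-[1,k]$. With $\delta$ the Kronecker delta, we obtain the key identity
$$Q'_{i+1}=Q_i+J_i+[Y,k]_i-\delta_{i0}k_1\qquad(i\ge0), \tag{9}$$
where
$$J_i=(k_i+k_{i+1})(d_i-d_{i+1})-(Y_i+Y_{i+1})(X_i-X_{i+1}).$$

We claim that
$$J_i\ge0\quad(i\ge0),\qquad J_0\ge k_0+k_1. \tag{10}$$
For each $j\in\{i,i+1\}$, the inequality $[d,X]_i\ge0$ can be written as $d_j(X_i-X_{i+1})\le X_j(d_i-d_{i+1})$. If $d_j>0$, multiply by $Y_j/d_j$ and use $X_jY_j\le d_jk_j$ to get
$$Y_j(X_i-X_{i+1})\le k_j(d_i-d_{i+1}).$$
This also holds if $d_j=0$, since then $Y_j=0$. Summing over the two values of $j$ gives $J_i\ge0$. The bound on $J_0$ follows from $d_0-d_1\ge1$ and $X_1\ge X_0$.

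By (9) and (10), $Q'_1\ge k_0\ge1$ and $Q'_{i+1}\ge Q_i$ for $i\ge1$.

It remains to treat $Q'_0$. Since $Y_0=X_0$, equations (3) and (5) give
$$X_1-X_0=S_0-S_1,\qquad Q_0=H_0(S_0-S_1)-\Delta_0 .$$
For the child, (1), (2) and (7) give
$$S'_0-S'_1=K_0-K_{-1},\qquad H'_0=H_0+K_0+K_{-1},\qquad \Delta'_0=\Delta_0+K_0^2-K_{-1}^2 .$$
Hence $Q'_0=H_0(S'_0-S'_1)-\Delta_0$. This is at least $Q_0$, because $S'-S=c-d\in\mathcal U$. So the child satisfies (I4).

For $1\le i\le\ell$, (6) and (8) now give $s_i(c)\le s_i(H)\le s_i(X')$. Thus $[c,X']_i\ge0$. For $i>\ell$ this inequality is trivial.

### Step 4. (I5)

Let $i\ge1$. Suppose first that $k=b$. Then $Y'_i=Y_i+t_i$. By (L3), $t'_i=t_{i+1}\le t_i$ and $X_i'\ge X_i$. By (2) and (I5),
$$t'_iH'_i\le t_iH_i+t_i(Y_i+b_i)+t_iX'_i\le X'_i(Y_i+t_i)+(Y_i+t_i+b_i)^2,$$
as required.

Now suppose that $k=a$. Then $t_i'=a_{i+2}+Y_{i+2}-Y_{i+1}\le a_{i+2}$, and by (3),
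$$H'_i=X'_i+a_i+a_{i+1}+b_{i+1}+X_{i+1}+X_i .$$
We use three bounds:

* $X_{i+1}\le a_i$, by (L4);
* $a_{i+2}X_i\le a_{i+1}X_{i+1}\le a_i^2$, by (I1), (I2) and (L4);
* $a_{i+2}+b_{i+1}\le a_{i+1}+b_{i+2}\le a_{i+1}+Y_{i+1}=Y'_i$, by (L1) and (L2).

The last bound gives $a_{i+2}(a_{i+1}+b_{i+1})\le a_{i+1}(a_{i+2}+b_{i+1})\le (Y_i')^2$. Therefore
$$t'_iH'_i\le X'_iY'_i+2a_iY'_i+(Y'_i)^2+a_i^2,$$
which is (I5) for the child.

### Step 5. Two auxiliary inequalities

For $i\ge1$ we claim that
$$[c,\ b+q(X+b)]_i\ge0, \tag{11}$$
$$3(a_{i+1}+Y_{i+1})(a_i+X_i)\ge a_ic_{i+1}\qquad\text{if }a_{i+1}>0. \tag{12}$$
The proofs use only the induction hypothesis, so these inequalities also hold for the parent of our state. That is how Step 6 will use them.

*Proof of (11).* Take $k=b$, so that the left side is $[c,X']_i+[c,b]_i$. By (3) and (8),
$$[c,X']_i=Q'_i+b_i(a_i+Y_i)-Y_{i+1}(X_{i-1}+b_{i-1}),$$
$$[c,b]_i=(S_{i-1}+Y_{i-1}+Y_i)b_{i+1}-(S_i+Y_i+Y_{i+1})b_i .$$
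Add these and substitute (9). The result is
$$\begin{aligned}
&Q_{i-1}+\big(J_{i-1}-\delta_{i1}(b_1+b_2)\big)+[Y,b]_i+[Y-q^{-1}b,\,b]_{i-1}\\
&\qquad+(Y_{i-1}b_{i+1}-Y_{i+1}b_{i-1})+(a_{i-1}b_{i+1}-X_{i-1}Y_{i+1}).
\end{aligned}$$
The first three terms are nonnegative by (I4), (10) and (I2).

The fourth term vanishes at the root. Otherwise $Y-q^{-1}b=q^{-1}Y^-$, where $Y^-$ belongs to the parent. If $Y_i^-=0$, the term vanishes. If not, (I2) for the parent and (I1) give $s_i(Y^-)\le s_i(b)\le s_{i-1}(b)$, so the term is nonnegative.

The last two terms are clearly nonnegative if $Y_{i+1}=0$. Otherwise (I2) gives $Y_{i+1}/b_{i+1}\le Y_{i-1}/b_{i-1}$. This handles the fifth term and, together with $\Delta_{i-1}\ge0$, the sixth.

*Proof of (12).* Put $u=a_i+X_i$. By (3), (L1) and (L2),
$$u=a_{i-1}+(b_{i-1}-\delta_{i1})+(Y_{i-1}-b_i)\ge a_{i-1}+b_i .$$
By (L3), (3) and (L2),
$$u\ge a_i+X_{i+1}-b_i=2a_i-a_{i+1}+Y_i-b_{i+1}\ge2a_i-a_{i+1}.$$
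Since $t_i\ge0$,
$$c_{i+1}=a_i+b_i+Y_i+Y_{i+1}\le a_i+b_i+b_{i+1}+2Y_{i+1}.$$
All inequalities from here on are homogeneous, so rescale to make $a_i=1$, and write $\tau=a_{i+1}$. As $u\ge1$, it suffices to prove
$$3\tau u\ge1+b_i+b_{i+1}.$$

If $\tau\ge\frac12$, then $3\tau u\ge\frac32(1+b_i)\ge1+2b_i\ge 1+b_i+b_{i+1}$, since $b_{i+1}\le b_i\le1$.

Suppose $\tau<\frac12$. The two lower bounds on $u$ give $3u\ge2a_{i-1}+2b_i+2-\tau$. The reverse inequality (4) gives $\tau(1+2a_{i-1})\ge1$. Hence
$$3\tau u-(1+b_i+b_{i+1})\ge\tau-\tau^2-(1-2\tau)b_i-b_{i+1}.$$
By (L4) and (I1), $b_i\le\tau$ and $b_{i+1}\le a_{i+2}\le\tau^2$. So the right side is nonnegative.

### Step 6. The remaining inequality $[Y',c]_{i-1}\ge0$

Fix $i\ge1$. By (1) and (3), we must show that
$$\Phi:=\bar K_ic_i-\bar K_{i+1}c_{i-1}=[\bar K,H]_i+\big(\bar K_iX_i-\bar K_{i+1}\hat X_{i-1}\big)$$
is nonnegative. If $k_{i+1}=0$, then $\bar K_{i+1}=0$ and this is clear. So assume $\rho:=s_i(k)\in(0,1]$.

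We have $\bar K_{i+1}\le\rho\bar K_i$ by (I2). We also have $\hat X_{i-1}\le X_i/\rho$. For $i=1$ this follows from (L2), and for $i\ge2$ from $\rho\le s_{i-1}(k)\le s_{i-1}(X)$. So the second summand of $\Phi$ is nonnegative, and a first sufficient condition for $\Phi\ge0$ is
$$[\bar K,H]_i\ge0. \tag{13}$$
Now $[\bar K,H]_i=[Y,H]_i+[k,X]_i+[k,d]_i$, and the first two terms are nonnegative. We may therefore assume $[k,d]_i<0$. This means that $d_i>0$ and $\eta:=s_i(d)<\rho$.

To find a second sufficient condition, start from
$$\Phi\ge\bar K_i(S_{i+1}+X_{i+1}+X_i)-\bar K_{i+1}(S_i+X_i+X_i/\rho).$$
The coefficient of $X_i$ on the right is
$$\bar K_i-\bar K_{i+1}/\rho-\bar K_{i+1}\le Y_i-\bar K_{i+1}\le-t_i\le0 .$$
So the bound stays valid when $X_i$ is replaced by $x:=X_{i+1}/\rho$, which is at least $X_i$ by (I2). It also stays valid when $Y_{i+1}$ is then replaced by its upper bound $\eta Y_i$. This gives
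$$\begin{aligned}
\Phi&\ge(k_i+Y_i)(\rho k_i+\eta d_i+\rho x+x)-(\rho k_i+\eta Y_i)(k_i+d_i+x+x/\rho)\\
&=(\rho-\eta)\big(Y_i(k_i+x+x/\rho)-a_ib_i\big).
\end{aligned}$$
Thus a second sufficient condition is
$$Y_i(k_i+x+x/\rho)\ge a_ib_i. \tag{14}$$
We show that (13) or (14) always holds.

*Case 1: $k=b$.* If (14) fails, then $a_ib_i>Y_i(b_i+2X_i)$. Since $\bar K_{i+1}=Y_i+t_i$, we get from (3) and (I5) that
$$[\bar K,H]_i=a_ib_i+b_i^2+b_iY_i+Y_i^2-X_iY_i-t_iH_i>X_iY_i+(Y_i+b_i)^2-t_iH_i\ge0 .$$

*Case 2: $k=a$, and our state was formed by keeping its parent's $b$.* Inequality (11) for the parent says that $[a,b+X]_i\ge0$. Hence $[\bar K,H]_i=[Y,H]_i+[a,b+X]_i\ge0$.

*Case 3: $k=a$, and our state was formed by keeping its parent's $a$.* Suppose first that $b_{i+1}>0$. Inequality (12) for the parent says that $3Y_iX_{i+1}\ge b_ia_{i+1}$. Put $R=X_{i+1}/a_{i+1}=x/a_i$. Then $3RY_i\ge b_i$, and $1/\rho\ge R$ by (L4). Therefore
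$$Y_i(a_i+x+x/\rho)\ge a_iY_i(1+R+R^2)\ge3Ra_iY_i\ge a_ib_i,$$
which is (14).

Suppose instead that $b_{i+1}=0$. Since $b_i=d_i>0$, it is the leading coefficient of $b$, so $b_i=1$. Also $Y_i=Y_{i+1}=0$, and $i<\ell$ because $a_{i+1}>0$. By (3), $H_{i+1}=S_i$ and $a_{i+1}=S_i-X_{i+1}$. Hence (5) and (I4) give
$$[\bar K,H]_i=a_iS_i-(S_i-X_{i+1})H_i=Q_i-b_i^2=Q_i-1\ge0 .$$

Steps 2, 3 and 6 together give (I2) for the child. This completes the proof of Proposition 4 and of Theorem A. ∎

## 5. Proof of Theorem B

Prepend the move $\mathsf L:(0,1)\mapsto(1,1)$ to the sequence of moves leading to $(m,n)$. The lengths of the successive runs of equal moves are the partial quotients of $\max(m,n)/\min(m,n)$, in reverse order. Label them $r_1,\dots,r_\nu$ in order of occurrence, and put
$$M=\max_j r_j,\qquad V=\sum_j r_j^2 .$$
The variance of a Laurent polynomial with nonnegative coefficients means the variance of the corresponding probability distribution. The constant $C$ and all implied constants below are absolute.

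### The variance of $A+B$ is at least $V/120$

Let $I$ be a uniformly random ideal of $\mathcal F$. Let $\Gamma_j$ be the chain of $r_j$ elements created during run $j$, and put $D_j=\Gamma_{j-1}\cup\Gamma_j\cup\Gamma_{j+1}$, where $\Gamma_0=\Gamma_{\nu+1}=\emptyset$.

Fix a residue class of $j$ modulo $4$, and condition on $I$ outside the corresponding sets $D_j$. The sets $I\cap D_j$ are then independent. Each consists of a forced part and a uniformly random ideal of the subposet of unforced elements. This subposet contains $\Gamma_j$, whose elements are comparable only with elements of $D_j$. We bound the conditional variance of $|I\cap D_j|$ in two ways.

First, by Lemma 3, no value below the maximum has probability greater than $\frac23$. The maximum has probability at most $\frac12$. So the variance is at least $\frac16$.

Second, suppose that run $j$ consists of $\mathsf L$ moves; the other case is dual. The last element $e$ of $\Gamma_{j-1}$ is maximal in $\mathcal F$, so $e\notin I$ with conditional probability at least $\frac12$. (For $j=1$ there is no such condition.) Given this event and $I\setminus\Gamma_j$, the number $|I\cap\Gamma_j|$ is uniform on $r_j$ or $r_j+1$ consecutive integers. So the variance is at least $(r_j^2-1)/24$.

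The larger of the two bounds is at least $r_j^2/30$. Summing over the best residue class proves the claim.

### The characteristic function

Put $q_j=q^{(-1)^{j-1}}$, $T_{-1}=0$, $T_0=1$ and
$$T_j=(q_j+q_j^2+\dots+q_j^{r_j})\,T_{j-1}+q_j^{r_j}\,T_{j-2}. \tag{15}$$
By Lemma 1, $\{A,B\}=\{T_\nu,T_{\nu-1}\}$. Set $q=e^{\mathrm i\theta}$ and $\lambda_j(\theta)=\log(T_j/T_{j-1})$, so that $\lambda_j(0)\ge0$. Then
$$\lambda_j=f_{r_j}(\pm r_j\theta,\lambda_{j-1}),\qquad f_r(s,\lambda)=\log\Big(\sum_{l=1}^re^{\mathrm ils/r}+e^{\mathrm is-\lambda}\Big),$$
where the last summand is omitted for $j=1$.

Suppose that $|s|\le\frac1{10}$ and that $\lambda$ is within $\frac1{10}$ of $[0,\infty)$. The argument of the logarithm then has real part at least $(r+|e^{-\lambda}|)\cos\frac15$. Hence $|\partial_\lambda f_r|\le\frac23$, and all partial derivatives of $f_r$ of orders one to three are bounded uniformly in $r$.

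In the rest of this section, primes denote derivatives in $\theta$. Put $\mu_j=r_j+|\lambda'_{j-1}|$, and read derivatives of $\lambda_0$ as zero. The chain rule gives
$$|\lambda_j'|\le\tfrac23|\lambda'_{j-1}|+Cr_j,\qquad|\lambda_j''|\le\tfrac23|\lambda''_{j-1}|+C\mu_j^2,$$
$$|\lambda_j'''|\le\tfrac23|\lambda'''_{j-1}|+C\mu_j\big(\mu_j^2+|\lambda''_{j-1}|\big).$$
These hold for $|\theta|\le\varepsilon/M$, with $\varepsilon>0$ a small absolute constant. Indeed, by induction on $j$, the first inequality gives $|\lambda'_j|\le3CM$, which keeps $\lambda_j$ in the required region. It follows that
$$\mu_j=O(M),\quad \lambda_j''=O(M^2),\quad\sum\mu_j^2=O(V),\quad\sum|\lambda_j''|=O(V),\quad\sum|\lambda_j'''|=O(MV).$$

Let $v=-\sum\lambda_j''(0)$ be the variance of $T_\nu$. Then $v=O(V)$, and for $|\theta|\le\varepsilon/M$,
$$\frac{|T_\nu(e^{\mathrm i\theta})|^2}{T_\nu(1)^2}=\exp\big(-v\theta^2+O(MV|\theta|^3)\big). \tag{16}$$
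Put $\omega=e^{-\lambda_\nu}$. Then $A+B=T_\nu(1+\omega)$ and $H+1=|T_\nu|^2E$, where $E$ is $1+|\omega|^2+\omega$ or its conjugate. The first and second derivatives of $\log(1+\omega)$ and of $\log E$ are $O(M)$ and $O(M^2)$, respectively. Also $H(1)\to\infty$, so passing from $H+1$ to $H$ is negligible. Consequently
$$v\ge V/120-O(M^2),\qquad \sigma^2=(2+o(1))\,v+O(M^2)=O(V). \tag{17}$$

### Sufficiency

Suppose $M^2/V\to0$. By (17), $v\asymp V$ and $\sigma^2\sim2v\to\infty$. Take $\theta=s/\sigma$ with $s$ fixed. Then (16) tends to $e^{-s^2/2}$, and $E(\theta)/E(0)\to1$. Lévy's continuity theorem gives the normal limit.

An asymptotically normal sequence of log-concave distributions on $\mathbb Z$, with variance tending to infinity, satisfies the local limit theorem [B, Lemma 2]. So the last assertion of Theorem B follows from Theorem A.

### Necessity

Suppose that $M^2/V$ is bounded away from zero along a subsequence. Since $V\to\infty$, we have $M\to\infty$ along it. Choose $j$ with $r_j=M$, and take $q=e^{2\pi\mathrm i/M}$.

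The coefficient of $T_{j-1}$ in (15) then vanishes. Hence $|T_j(q)|$ and $|T_{j-1}(q)|$ are both at most $T_j(1)/M$. By (15), $|T_l(q)|\le2T_l(1)/M$ for $l=j,j+1$, and then by induction for all $l\ge j$. Therefore $|A(q)|$ and $|B(q)|$ are at most $2T_\nu(1)/M$, and $H(q)/H(1)\to0$.

So the characteristic function of $(Z-\frac12)/\sigma$ tends to zero at the points $2\pi\sigma/M$. By (17), these points stay bounded. This rules out locally uniform convergence to $e^{-s^2/2}$, and hence convergence to the normal law. ∎
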